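# Sharp index growth of embedded hypersurfaces with constant mean curvature

Claude

*Autonomous unpublished manuscript*

*Math. Subject Classification:* 53A10, 53C42. *Keywords:* constant mean curvature, Morse index, Delaunay ends.

**Abstract.** Let $M\subset\mathbb R^{n+1}$, $n\ge2$, be a connected noncompact properly embedded hypersurface with constant mean curvature (cmc) $1$. Suppose that $M$ has finite first Betti number or bounded curvature. We prove that either the index of $M\cap B(R)$ is superlinear in $R$, or $M$ has finitely many Delaunay ends and the index is an explicit linear function of $R$ up to a bounded error. With no assumption on topology or curvature, we obtain the optimal linear lower bound for the index. In $\mathbb R^3$ the least rate is $4/\pi$, and only the cylinder attains it.

## 1. Introduction

A complete noncompact cmc $1$ hypersurface of $\mathbb R^{n+1}$ has infinite index if $n=2$ [LR], [S], more generally if $n\le6$ [W], and in every dimension if it is properly embedded [N]. Less is known about the speed at which the index diverges. Bérard, de Lima and Rossman [BLR] found the leading term under the assumption that the hypersurface is asymptotic to finitely many Delaunay unduloids. For properly embedded surfaces in $\mathbb R^3$, this assumption follows from finite topology [KKS]. Here we bound the remainder, we recover the assumption from the index itself, and we find the best lower bound that holds without it. For surfaces the results read as follows.

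Let $M\subset\mathbb R^3$ be a connected noncompact properly embedded cmc $1$ surface with $N\le\infty$ ends. Write $T(\mu)$ for the period of the unduloid of weight $\mu$, write $B(R)$ for the ball of radius $R$ about the origin, and put
$$\gamma=\liminf_{R\to\infty}\frac{\operatorname{Ind}(M\cap B(R))}{R}.$$

**Theorem 1.1.** *(a) The surface $M$ has finite topology if and only if it has bounded curvature and $\gamma<\infty$. In that case, if $\mu_1,\dots,\mu_N$ are the weights of its ends,*
$$\operatorname{Ind}(M\cap B(R))=R\sum_{j=1}^N\frac{2}{T(\mu_j)}+O(1).\tag{1}$$

*(b) In all cases $\gamma\ge4/\pi$, with equality only for the cylinder. If $M$ is not an unduloid, then $\gamma\ge\frac2\pi\max(N,3)$.*

The remainder in [BLR] is $o(R)$. Ours is optimal, since the index is an integer.

Theorems 6.3 and 6.4 treat every dimension. In particular, if $M\subset\mathbb R^{n+1}$ has finite first Betti number or bounded curvature, then either (1) holds or $\gamma=\infty$. The first case includes the embedded examples of [K], [MP] and [BK] with Delaunay ends. The second occurs for $S^k\times\mathbb R^{n-k}$, $1\le k\le n-2$.

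The proofs have three parts. First, the index controls the area. This rests on an inequality of Niu [N], which comes from the two-point method of Andrews [A] and Brendle [Bre], and on a covering argument in the spirit of Song [So]. (Caniato [C] has a bound of this type for closed minimal surfaces in positive scalar curvature.) Second, we prove integral forms of Alexandrov reflection, closely related to Brock's continuous Steiner symmetrization [Bro]. They show that a hypersurface with linear area growth is mostly made of unduloids and strings of spheres. Third, we count the index of these pieces. Our treatment of a cylindrically bounded end follows the scheme of [KKS] and [KKMS], and the picture of $M$ as a balanced network goes back to [K] and [KK].

**Remark.** We do not decide whether the alternative "(1) or $\gamma=\infty$" holds when both the topology and the curvature are unbounded; see Subsection 6.3.

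Section 2 fixes notation, and Section 3 recalls what we need about unduloids. Section 4 contains the reflection arguments, and Section 5 estimates the index of pieces of $M$. The main results are stated and proved in Subsection 6.2.

## 2. Framework

From now on $M\subset\mathbb R^{n+1}$, $n\ge2$, is connected, noncompact, properly embedded and without boundary, with normalized mean curvature $1$. It is real analytic and bounds a domain $\Omega$ whose outward normal $\nu$ satisfies $\operatorname{tr}A=n$, where $A=d\nu$. For a unit vector $e$ we put $x_e=x\cdot e$ and $\nu_e=\nu\cdot e$. We denote area by $|\cdot|$ and the open $s$-neighbourhood of a set $X$ by $\mathcal N_s(X)$.

For an open set $U\subset\mathbb R^{n+1}$, let $I(U)=\operatorname{Ind}(M\cap U)$ be the index of
$$Q(u)=\int_M|\nabla u|^2-|A|^2u^2$$
on $C_c^\infty(M\cap U)$. It is monotone in $U$ and superadditive on disjoint sets. *Stable* means of index zero. A volume constraint changes $I(U)$ by at most one, so it does not affect the main results. The number $\gamma$ is defined as in the introduction.

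For a compactly supported matrix field $\Theta$, put
$$\mathcal S(\Theta)=\int_M(\operatorname{tr}\Theta-\nu\cdot\Theta\nu)-n\int_\Omega\operatorname{tr}\Theta .$$
The first variation formula says that $\mathcal S(DX)=0$ for compactly supported vector fields $X$.

By comparison with spheres, each point of $\Omega$ is within distance $1$ of $M$. By the monotonicity formula, $|M\cap B(x,1)|\ge c(n)$ for $x\in M$. Therefore
$$\text{each }X\subset\overline\Omega\text{ is covered by at most }C(n)\,|M\cap\mathcal N_2(X)|\text{ unit balls.}\tag{2}$$
If $X$ is connected, this also bounds its diameter.

We use the following combination of the compactness theorem of [BW] and the curvature and sheeting estimates of [BCW].

**Theorem 2.1.** *Let $M_i$ be stable cmc $1$ hypersurfaces, properly embedded in a fixed open set, with locally uniformly bounded areas. A subsequence converges locally in Hausdorff distance to a closed set $M_\infty$. Away from a closed set $S\subset M_\infty$ of dimension at most $n-7$ (empty if $n\le6$), the $M_i$ are locally unions of boundedly many ordered graphs, which converge smoothly. A point where $M_\infty$ has a tangent hyperplane is not in $S$.*

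## 3. Delaunay unduloids

**3.1 Rotation hypersurfaces.** Write $x=(t,x')\in\mathbb R\times\mathbb R^n$ and $\omega=x'/|x'|$. We call $d=\partial_t$ *vertical* and $d^\perp$ *horizontal*. On a cmc $1$ hypersurface of rotation about the $t$-axis, with $f=|x'|$, the *weight*
$$\mu=f^{n-1}\,\nu\cdot\omega-f^n$$
is constant. Weight $0$ gives the unit sphere. Negative weights give the nodoids. The profile of a nodoid has curvature $1-(n-1)\mu f^{-n}>1$, so an arc of it on which $\nu\cdot\omega\ge0$ spans a $t$-interval of length less than $2$.

For $0<\mu\le\frac1n(\frac{n-1}n)^{n-1}$ one obtains the unduloid $\mathcal D(\mu)$, whose profile $f(t)>0$ has period $T(\mu)$. The largest weight gives the cylinder, to which we assign the limiting period $2\pi\sqrt{n-1}/n$. As $\mu\to0$, $T(\mu)\to2$. Thus
$$T^*=\sup_\mu T(\mu)\in[2,\infty).$$
For $n=2$, $T(\mu)$ is the perimeter of Delaunay's rolling ellipse, whose major axis has length $1$. So $T^*=\pi$, attained only by the cylinder.

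**3.2 The stability form.** On $\mathcal D(\mu)$, substitute $u=v/\sqrt{1+f'^2}$, so that $v$ is the variation of the radius. Then $Q(u)$ becomes
$$Q_0(v)=\int p\,v_t^2+q\,\big(|\nabla_\omega v|^2-(n-1)v^2\big)\,dt\,d\omega ,$$
where $p=f^{n-1}(1+f'^2)^{-3/2}$ and $q=f^{n-3}(1+f'^2)^{-1/2}$. The coefficient of $v^2$ is forced, because horizontal translations give the Jacobi fields $v=c\cdot\omega$. On spherical harmonics of degree $l$, the Jacobi equation is
$$(pv')'=(l-1)(l+n-1)\,q\,v.\tag{3}$$
Its bounded solutions are constant for $l=1$ and zero for $l\ge2$, since $v^2$ is convex in the variable $\int dt/p$. For $l=0$ it has a periodic solution with simple zeros spaced by $T(\mu)/2$, namely $f'$, or a sine for the cylinder. By Sturm's theorem, a piece of $\mathcal D(\mu)$ of height $\Lambda$ has index at least $2\Lambda/T(\mu)-2$.

**3.3 Flux.** Let $\Sigma$ be a compact component of a transversal horizontal section of $M$. Let $D$ be the region it bounds in its hyperplane, and $\eta$ its upward conormal. The flux of a Killing field $X$ is
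$$\mathcal F(X)=\int_\Sigma X\cdot\eta-n\int_DX\cdot d .$$
It depends only on the homology class of the oriented cycle $\Sigma$ [KKS]. On a sphere or unduloid with vertical axis through $o$, it equals $|S^{n-1}|\,\mu\,X(o)\cdot d$.

## 4. Reflection and chords

**4.1 Alexandrov reflection.** Fix a unit vector $e$. Call a point $x\in\overline\Omega$ with $x_e>\lambda$ *$\lambda$-good* if $x-\tau e\in\Omega$ for $0<\tau<2(x_e-\lambda)$ and, in case $x\in M$, also $\nu_e(x)>0$.

**Lemma 4.1.** *Let $W\subset\Omega$ be bounded and open, and let $\Gamma$ be the closure of $\partial W\cap\Omega$. If all points of $\Gamma\cap\{x_e>\lambda\}$ are $\lambda$-good, then so are all points of $\overline W\cap\{x_e>\lambda\}$.*

**Proof.** Let $s\ge\lambda$ be the least level such that all points of $\overline W\cap\{x_e>s\}$ are $s$-good, and suppose $s>\lambda$. By compactness there is a point $x\in\overline W$ of one of two kinds. Either $x_e>s$ and its mirror image in $\{x_e=s\}$ lies in $M$, or $x_e=s$, $x\in M$ and $\nu_e(x)\le0$. In both cases $x\notin\Gamma$, so $W=\Omega$ near $x$. Goodness of nearby points then forces $x\in M$ in the first case and $\nu_e(x)=0$ in the second.

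By the interior or boundary maximum principle and analyticity, $M$ is symmetric about $\{x_e=s\}$. The component of $M\cap\{x_e>s\}$ adjacent to $x$ misses $\Gamma$, because points of $\Gamma$ above level $s$ are reflected into $\Omega$. So this component lies in $\overline W$. Its closure and its mirror image form a compact component of $M$, which is impossible. ∎

The next statement is a version of the height estimate used in [Me] and [KKS].

**Lemma 4.2.** *A compact domain $P\subset M$ lies within distance $1$ of the convex hull of $\partial P$.*

**Proof.** Suppose $\partial P\subset\{x_e<\lambda\}$, with $\lambda$ a regular value, and let $P'$ be a component of $P\cap\{x_e>\lambda\}$. Looking at its highest point, we see that the adjacent component $W$ of $\Omega\cap\{x_e>\lambda\}$ is bounded. Lemma 4.1 gives $\nu_e>0$ on $P'$. Hence $\operatorname{div}_M\nabla(x_e-\nu_e)=(|A|^2-n)\nu_e\ge0$ there, and $x_e-\lambda\le\nu_e\le1$ by the maximum principle. ∎

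**4.2 Two integral inequalities.** A *chord* is a component of the intersection of $\Omega$ with a line of direction $e$. It is *regular* if it is bounded and transversal to $M$ at both endpoints $x,x^*$. In that case put
$$m(x)=\tfrac12(x_e+x^*_e),\qquad\delta_e(x)=|\nu(x)-\sigma_e\nu(x^*)|^2,$$
where $\sigma_e$ is the reflection in $e^\perp$. If $\delta_e$ vanishes near $x$, then $m$ is constant near $x$, and $M$ is symmetric about $\{x_e=m\}$ by analyticity.

**Proposition 4.3.** *Let $G\subset e^\perp$ be open. Let $W$ be a bounded union of components of $\Omega\cap(G+\mathbb Re)$, and let $\Sigma=\partial W\cap(G+\mathbb Re)$. Let $g$ be smooth and nondecreasing, and let $\chi\in C_c^\infty(G)$ and $\phi\in C_c^\infty(G+\mathbb Re)$ be nonnegative. Extend $\chi$ to be constant along $e$. Then*
$$\frac14\int_\Sigma\chi\,g'(m)\,\delta_e\le\int_\Sigma g(m)\,\nu_e\;\nu\cdot\nabla\chi,\tag{4}$$
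$$\int_\Sigma\phi\,(1-\nu_e^2)-n\int_W\phi\ge-\int_W|\nabla\phi|.\tag{5}$$

**Proof. Step 1, Generic directions.** By analyticity and Sard's theorem, almost every point of $\Sigma$ ends a regular chord, and such a chord varies continuously with $e$. The hypotheses persist if $e$ is slightly tilted and $G$ slightly shrunk. By dominated convergence, it suffices to treat almost every $e$.

Since $A\neq0$, the set $\{A(e,e)=0\}$ has measure zero in the $(2n-1)$-dimensional unit tangent bundle of $M$. By the coarea inequality, we may assume that $\{x:\nu_e=0,\ A(e,e)=0\}$ is $\mathcal H^{n-1}$-null. All other critical points of the projection $\Sigma\to G$ are folds. The images of two folds are analytic hypersurfaces, which locally either coincide or meet in an $\mathcal H^{n-1}$-null set. So, outside a closed $\mathcal H^{n-1}$-null set $G_0\subset G$, the critical values form a smooth hypersurface $\Gamma$, which is locally the image of each fold above it.

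By analyticity and boundedness, $\Sigma$ contains no segment parallel to $e$. So the number of chords of $W$ above $y\in G$ is locally bounded.

**Step 2, Two vector fields.** Above a regular value $y$, write a chord as $a(y)<x_e<b(y)$. Write the normals at its upper and lower ends as $\xi^\pm\pm c^\pm e$, with $\xi^\pm\perp e$ and $c^\pm>0$. The area elements at the ends are $dy/c^\pm$, and
$$\nabla b=-\frac{\xi^+}{c^+},\qquad\nabla a=\frac{\xi^-}{c^-},\qquad\operatorname{div}\xi^\pm=n,\qquad\xi^\pm\cdot(\xi^\pm-\xi^\mp)=\tfrac12\delta_e+c^\pm(c^\mp-c^\pm).$$
Let $\Phi$ be the integral of $\phi$ along the chord, and $\phi^\pm$ its values at the ends. Summing over the chords above $y$, put
$$V_1=\sum g(m)(\xi^--\xi^+),\qquad V_2=\tfrac12\sum\Phi\,(\xi^++\xi^-).$$
These fields are locally bounded. At regular values, the identities above give
$$\operatorname{div}V_1=\frac14\sum g'(m)\,\delta_e\Big(\frac1{c^+}+\frac1{c^-}\Big),$$
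$$\operatorname{div}V_2=\sum\Big[n\Phi+\int_a^b\zeta\cdot\nabla\phi-\sum_\pm\frac{\phi^\pm}{c^\pm}\big(|\xi^\pm|^2-\tfrac14\delta_e\big)\Big],$$
where $\zeta=\frac12(\xi^++\xi^-+(c^--c^+)e)$ has length at most $1$. Both expressions are locally integrable.

**Step 3, The jumps.** At $y\in\Gamma\setminus G_0$, define reference values of $V_1,V_2$ by using the maximal segments of $\overline W$ above $y$ as chords. Now move off $\Gamma$ along either unit normal $\mathbf n$. A fold with $A(e,e)>0$ may create a chord of length zero, which contributes nothing in the limit. A fold with $A(e,e)<0$ and $\nu=\mathbf n$ cuts a chord into a lower part $1$ and an upper part $2$, with normal $\mathbf n$ at both new ends. Each successive cut changes $V_1\cdot\mathbf n$ and $V_2\cdot\mathbf n$ respectively by
$$(g(m)-g(m_1))(1-\xi^-\cdot\mathbf n)+(g(m_2)-g(m))(1-\xi^+\cdot\mathbf n)\ge0,$$
$$\tfrac12\Phi_1(1-\xi^+\cdot\mathbf n)+\tfrac12\Phi_2(1-\xi^-\cdot\mathbf n)\ge0.$$
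Adding the contributions of the two sides shows that $\Gamma$ carries a nonnegative part of each distributional divergence. The set $G_0$ is removable, because it can be cut out by functions whose gradients are small in $L^1$. So the distributional divergences are at least the expressions of Step 2. Testing the first with $\chi$ gives (4). Integrating the second gives (5). ∎

**4.3 Sleeves.** A *sleeve* of radius $w$ is a solid cylinder $Z=\{a<t<b,\ |x'|<w\}$, in some orthonormal coordinates, such that $\overline\Omega\cap Z\subset\{|x'|<w-2\}$. On $M\cap Z$, let $\delta$ be the average of $\delta_e$ over horizontal unit vectors $e$.

Apply (4) with $W=\Omega\cap Z$, $g(m)=m$ and the test function $\chi(t)^2$, where $\chi\in C_c^\infty(a,b)$. Pairing the two ends of each chord bounds the right side by $w\int|\chi\chi'|\sqrt{\delta_e}$. Hence
$$\int_{M\cap Z}\chi^2\delta\le16\,w^2\int_{M\cap Z}\chi'^2.\tag{6}$$

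**Lemma 4.4.** *Let $U,U^*$ be small pieces of oriented hypersurfaces. Suppose that, for all $x\in U$ and all horizontal unit vectors $e$ in an open set, $\nu_e(x)>0$ and the ray $x-[0,\infty)e$ meets $U^*$ at a point $x^*$ with normal $\sigma_e\nu(x)$. Then $U$ is rotational about a vertical axis, and $\nu\cdot\omega\ge0$ with respect to this axis.*

**Proof.** The midpoint height $m=m(e)$ does not depend on $x$, and $x^*=x-2(x_e-m)e$. Differentiate in $e$ along a horizontal $v\perp e$. The result is orthogonal to $\sigma_e\nu(x)$, so
$$(x_v-\partial_vm)\,\nu_e=(x_e-m)\,\nu_v .$$
Fix $e$ and put $o=me+\nabla m$. Then $x'-o$ is a nonnegative multiple of the horizontal part of $\nu(x)$, for every $x\in U$. ∎

## 5. Index estimates for pieces of $M$

**5.1 The index controls the area.** Let $1/k(x)$ be the radius of the largest ball in $\Omega$ tangent to $M$ at $x$. Then $k$ dominates the principal curvatures, so $k\ge1$. The map $(x,\tau)\mapsto x-\tau\nu$ is injective on $\{0<\tau<1/k\}$ and sends $\{0<\tau\le1/k\}$ onto $\Omega$. Its Jacobian $J$ satisfies
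$$(1-\tau k)^n\le J\le(1-\tau)^n.\tag{7}$$
Niu [N, Section 3] shows that $k$ is locally Lipschitz and that $\operatorname{div}_M\nabla k+|A|^2k\ge nk^2$ weakly. As in [N], testing with $k\psi^2$ and using $Q(k\psi)\ge0$ gives
$$n\int_Mk^3\psi^2\le\int_Mk^2|\nabla\psi|^2\tag{8}$$
for $\psi$ compactly supported in a stable region.

**Proposition 5.1.** *There are constants $C,R_0\ge1$, depending only on $n$, such that for every open set $U$,*
$$|M\cap U|\le C\,I(\mathcal N_{2R_0}(U)).$$

**Proof.** We first show that
$$|M\cap B(x,s)|\le Cs^{n-1}\quad\text{if }s\le1\text{ and }I(B(x,2s))=0.\tag{9}$$
Let $\phi$ be a standard cutoff between these two balls, and put $h=s^2k$. With $\psi=\phi^4$, inequality (8) and Young's inequality give
$$\int h^3\phi^8\le C\int h^2\phi^6\le\frac12\int h^3\phi^8+C\int_{M\cap B(x,2s)}\min(1,1/h).$$
Since $1\le h^3+\min(1,1/h)$, we obtain
$$|M\cap B(x,s)|\le Cs^{-2}\int_{M\cap B(x,2s)}\min(s^2,1/k).$$
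By (7), the last integral is at most a constant times the volume of $B(x,3s)$. This proves (9).

Let $x\in M$ and $a(r)=|M\cap B(x,r)|$. As long as $B(x,r+3)$ is stable, (9) gives $a(r)\le C(1+r)^{n+1}$. On the other hand, $|A|^2\ge n$ and a linear cutoff give $a(r+1)\ge(n+1)a(r)$. Since $a(1)\ge c(n)$, the supremum $s(x)>0$ of the radii of stable balls about $x$ is at most some $R_0(n)\ge1$.

For $s=2^{-j}R_0$, let $X_j=\{x\in M\cap U:\ s/2<s(x)\le s\}$, and put $I=I(\mathcal N_{2R_0}(U))$. A $4s$-separated subset of $X_j$ gives disjoint unstable balls, so it has at most $I$ points. Thus $X_j$ is covered by $CI$ balls of radius $s/4R_0$ centred in $X_j$. By (9), $|X_j|\le CI\,2^{-j(n-1)}$. Now sum over $j\ge0$. ∎

**5.2 Limits of sleeves.** Fix $\Lambda\ge10$. Take a sequence of sleeves of height $\Lambda+4$, and move each rigidly so that it is vertical and spans $-2<t<\Lambda+2$. Let $M_i$ be the corresponding pieces of $M$.

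**Lemma 5.2.** *Suppose that $|M_i|$ is bounded, that $\int_{M_i}\delta\to0$, and that either the index or the curvature of $M_i$ is uniformly bounded. Then, in the slab $\{0<t<\Lambda\}$, a subsequence converges to a locally finite union of unit spheres and vertical unduloids. The convergence is smooth, with one sheet over each of them, outside a finite set $Y$. In every neighbourhood of a point of $Y$, $M_i$ is unstable for large $i$. If the curvature is bounded, $Y$ is empty.*

*The same conclusions hold for any components $P_i$ of $M_i$, with their own set $Y$.*

**Proof.** If the index is bounded, then after passing to a subsequence, instability concentrates at a finite set $Y$, and $M_i$ is eventually stable near every other point. If the curvature is bounded, all balls $B(o,s)$ of a fixed small radius are stable, since $2s^2-|x-o|^2$ is a positive supersolution of the Jacobi equation there. Apply Theorem 2.1 outside $Y$.

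Let $U$ be a sheet of the limit, and choose a horizontal $e$ with $\nu_e\not\equiv0$ on $U$. For almost every $x\in U$, the line $x+\mathbb Re$ misses $S\cup Y$ and is transversal to all sheets. We may assume $\nu_e(x)>0$. By (2), horizontal chords in the slab have bounded length. So, along a subsequence, the chords with initial point and direction near $(x,e)$ end on sheets converging to one sheet $U^*$. Since $\int\delta\to0$, Lemma 4.4 applies.

Thus every sheet is rotational about a vertical axis, with $\nu\cdot\omega\ge0$. The set $S\cup Y$ is too small to disconnect a hypersurface. By analytic continuation, the limit contains the whole corresponding component of the rotation hypersurface in the slab. By Subsection 3.1, this is not part of a nodoid.

The area bound makes the family of these spheres and unduloids locally finite. No two of them cross transversally, since they would then cross outside $S\cup Y$, where they are limits of ordered graphs. So the limit has a tangent hyperplane everywhere, and $S=\emptyset$. Consecutive sheets of $M_i$ have opposite orientations, so they cannot have the same limit. By the ordering, no two sheets do.

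For the last assertion, apply Theorem 2.1 to $P_i$, whose limit is a union of some of the same spheres and unduloids. ∎

**5.3 The index of a long sleeve.**

**Proposition 5.3.** *Let $Z_i$ be sleeves of heights $\ell_i\to\infty$ and radii $o(\ell_i)$, with $|M\cap Z_i|+I(Z_i)\le C\ell_i$. If $P_i$ is a component of $M\cap Z_i$ joining the bottom to the top, then*
$$\liminf_{i\to\infty}\ \operatorname{Ind}(P_i)/\ell_i\ge2/T^*.$$

**Proof. Step 1.** Given $\Lambda$ and $C'$, we claim that there is $\varepsilon>0$ with the following property. In a sleeve of height $\Lambda+4$ with area and index at most $C'$ and with $\int\delta\le\varepsilon$, each component joining the bottom to the top has index at least $2\Lambda/T^*-7$.

Otherwise, take a sequence of counterexamples with $\int\delta\to0$. Translate them horizontally so that a path crossing the slab in the chosen component stays in a bounded set; this is possible by (2). Apply Lemma 5.2 to these components.

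If the limit contains an unduloid, we use the test functions given by Subsection 3.2. Points have zero capacity, so these functions may be taken to vanish near $Y$, and they lift to the approximating components. This is a contradiction.

If not, the limit consists of spheres, and the path can pass from one sphere to another only near $Y$. So there is a chain of distinct spheres, touching consecutively at points of $Y$, of which at least $(\Lambda-6)/2$ lie entirely in the slab. The contact points are distinct, because three unit spheres cannot be mutually tangent at one point. Each entire sphere carries a function with $Q<0$ that vanishes near $Y$. Each contact point gives one more, supported in an arbitrarily small ball. So the index is eventually at least $\Lambda-7\ge2\Lambda/T^*-7$, again a contradiction.

**Step 2.** Fix $\eta>0$. By (6), the integral of $\delta$ over the part of $M\cap Z_i$ at distance at least $\eta\ell_i$ from the bottom and the top is $o(\ell_i)$. Cut $Z_i$ into sleeves of height $\Lambda+4$. Step 1, with $C'=C(\Lambda+4)/\eta$, applies to all but a proportion $3\eta+o(1)$ of them. So the lower limit is at least
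$$(1-3\eta)\,\frac{2\Lambda/T^*-7}{\Lambda+4}.$$
Let $\eta\to0$ and $\Lambda\to\infty$. ∎

## 6. Index growth results

**6.1 Asymptotically Delaunay hypersurfaces.** Following [BLR], we call $M$ *asymptotically Delaunay* if, outside a compact set, it consists of finitely many ends of the following form. In suitable coordinates each end is a graph $\{(t,\rho(t,\omega)\omega):t>t_0\}$, and $\rho-f\to0$ in $C^2$ as $t\to\infty$, where $f$ is the profile of an unduloid. By elliptic estimates, such an end satisfies the hypothesis of the next lemma.

**Lemma 6.1.** *Let $\rho$ describe a cmc $1$ graph, and let $f$ be the profile of $\mathcal D(\mu)$. Suppose that every sequence $\rho(t_i+\cdot,\cdot)$ with $t_i\to\infty$ has a subsequence converging smoothly on compact sets to a translate of $f$. Then $\rho$ converges exponentially in $C^2$ to one translate of $f$.*

**Proof.** Evaluating fluxes on sections that tend to infinity, we see that horizontal translations have zero flux. So, for horizontal $e$, the flux of $(t-s)e-x_ed$ does not depend on $s$. Evaluating it on the section $t=s\to\infty$ shows that it vanishes too.

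For $O\in O(n)$, put $v=\rho(t,O\omega)-\rho(t,\omega)$, and let $\|v\|_t$ be the supremum of $|v|$ above height $t$. We claim that there is $L$ such that $\|v\|_{t+L}\le\frac12\|v\|_t$ for all $t\ge L$ and all $O$.

If not, take counterexamples with $L\to\infty$. Divide $v$ by $\|v\|_t$, and translate to a height above $t+L$ where its modulus exceeds $\frac12$. The function $v$ is a difference of two solutions, both with the vanishing fluxes just found. By elliptic estimates, a subsequence converges to a nonzero bounded Jacobi field on $\mathcal D(\mu)$. This field has mean zero on each parallel and does not change those fluxes to first order. By (3) it equals $c\cdot\omega$. But translation by $c$ changes the flux of $te-x_ed$ by $-|S^{n-1}|\mu\,c_e$. So $c=0$, a contradiction.

It follows that $\rho$ differs from its mean $\bar\rho(t)$ by $O(e^{-ct})$ for some $c>0$, with all derivatives. So $\bar\rho$ solves the second order profile equation, and has weight $\mu$, up to errors $O(e^{-ct})$. For the cylinder this suffices, because the weight has a nondegenerate maximum there as a function of $(f,f')$. Otherwise, use the weight and a phase $\vartheta$ as coordinates near the closed orbit. Then $\vartheta'=1+O(e^{-ct})$, so $\vartheta-t$ converges exponentially. ∎

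**Proposition 6.2.** *Every asymptotically Delaunay hypersurface satisfies (1).*

**Proof.** Let $M^R$ be obtained by cutting each end at height $R$. Since $M^{R-C}\subset M\cap B(R)\subset M^{R+C}$, it suffices to treat $M^R$.

On an end, substitute $u=v/\sqrt{1+f'^2}$. For $u$ supported in $\{t>t_0\}$ with $t_0$ large, Lemma 6.1 gives $Q_-(v)\le Q(u)\le Q_+(v)$, where
$$Q_\pm(v)=Q_0(v)\pm\int e^{-c(t-t_0)}\big(\tfrac12pv_t^2+\tfrac12q|\nabla_\omega v|^2+Cv^2\big).$$
So $\operatorname{Ind}(M^R)$ is at least the sum over the ends of the Dirichlet indexes of $Q_+$ on $\{t_0<t<R\}$.

For the upper bound, take a partition $\sum_{j=0}^N\chi_j^2=1$ with $\chi_0$ compactly supported and $\chi_j$ supported in the $j$-th end for $j\ge1$. Then
$$Q(u)=\sum Q(\chi_ju)-\int\sum|\nabla\chi_j|^2u^2 .$$
The last integrand is supported in a fixed compact set. After increasing $C$, we find that $\operatorname{Ind}(M^R)$ is at most a constant plus the sum of the Dirichlet indexes of $Q_-$.

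The forms $Q_\pm$ split over spherical harmonics and are positive for all large degrees $l$. In each degree, the index on $(t_0,R)$ differs by at most one from the number of zeros of any nontrivial solution of the associated equation. For $l\ge2$ the potential is eventually positive, so this number stays bounded.

For $l=0,1$, equation (3) has a periodic solution, so its fundamental matrix and the inverse of that matrix grow at most linearly. As a first order system, the perturbed equation differs from (3) by $O(e^{-ct})$. By variation of constants, it has a solution asymptotic in $C^1$ to the periodic one. For $l=1$ this solution tends to $1$ and has finitely many zeros. For $l=0$ it has $2R/T(\mu)+O(1)$ zeros. ∎

**6.2 Main results.** Recall that $M\subset\mathbb R^{n+1}$, $n\ge2$, is any connected noncompact properly embedded cmc $1$ hypersurface. Let $N\le\infty$ be its number of ends.

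**Theorem 6.3.** *Suppose that $\gamma<\infty$. Then the following are equivalent:*

*(i) $M$ has finite first Betti number;*

*(ii) $M$ has bounded second fundamental form;*

*(iii) $M$ is asymptotically Delaunay.*

*When they hold,*
$$\operatorname{Ind}(M\cap B(R))=R\sum_{j=1}^N\frac2{T(\mu_j)}+O(1).$$

**Theorem 6.4.** *Either $M$ is an unduloid $\mathcal D(\mu)$ and $\gamma=4/T(\mu)$, or*
$$\gamma\ge\frac{2\max(N,3)}{T^*}.$$
*In particular $\gamma\ge4/T^*$ always, and the constant $4/T^*$ is optimal.*

**Remark.** Theorem 1.1 follows, because for $n=2$ we have $T^*=\pi$, and finite topology implies (iii) by [KKS].

In both proofs we may assume $\gamma<\infty$. Choose $R_i\to\infty$ with $I(B(R_i))/R_i\to\gamma$. Let $K(r)$ be the least number of unit balls covering $\overline\Omega\cap\partial B(r)$. Proposition 5.1 and (2) give
$$|M\cap B(R_i-2R_0)|\le CR_i,\qquad\int_0^{R_i-2R_0-2}K(r)\,dr\le CR_i.\tag{10}$$

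**Proof of Theorem 6.4. Step 1, Choosing shells.** Let $L_j=2^{8^j}$, $j\ge1$. Call $r$ *$j$-bad* if two points of $M\cap\partial B(r)$ are at a distance in $[L_j^{1/2},L_j^2]$. These intervals are far apart, so $r$ is $j$-bad for at most $K(r)^2$ values of $j$.

Pass to a subsequence so that, for each $j$, the proportion of $j$-bad radii in $[0,R_i]$ has a limit $b_j$. By (10), $\sum_{j\le J}b_j\le K^2+CJ/K$ for all $J$ and $K$. Hence $\liminf b_j=0$.

Fix $\eta>0$. For $L=L_j$, let $\mathcal A_r=\{r\le|x|\le r+L\}$. By superadditivity, the average of $I(\mathcal N_{2R_0+2}(\mathcal A_r))$, over the $r$ for which this set lies in $B(R_i)$, is at most $(\gamma+o(1))(L+4R_0+4)$. For large $L$, the inequality
$$I(\mathcal N_{2R_0+2}(\mathcal A_r))\le(\gamma+\eta)L\tag{11}$$
therefore holds for a proportion of radii bounded below independently of $L$.

So there are arbitrarily large $j$ and, for each of them, arbitrarily large $r\ge L^3$ such that (11) holds and $r$, $r+L$ are regular values of $|x|$ that are not $j$-bad. By Proposition 5.1 and (2), $M\cap\mathcal A_r$ has area at most $CL$, and its components have diameter at most $CL$.

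**Step 2, Counting.** Let $P$ be a component of $M\cap\mathcal A_r$ that meets the two boundary spheres, at $x_0$ and $x_1$ say. Consider any component that comes within distance $L$ of the segment $[x_0,x_1]$. Since the radii are not $j$-bad and $CL<L^2$, its boundary lies in $B(x_0,\sqrt L)\cup B(x_1,\sqrt L)$. By Lemma 4.2, it lies within distance $\sqrt L+1$ of the segment.

Remove a length $L^{2/3}$ from each end of the segment, and let $Z$ be the solid cylinder of radius $2\sqrt L$ about the rest. Since $r\ge L^3$ and $L\le|x_1-x_0|\le CL$, we have $\mathcal N_1(Z)\subset\mathcal A_r$ for large $L$. So $Z$ is a sleeve, and $P$ crosses it. By Proposition 5.3, $\operatorname{Ind}(P)\ge(2/T^*-\eta)L$ if $L$ is large.

The number $N'$ of such components $P$ therefore satisfies $N'(2/T^*-\eta)\le\gamma+\eta$. As $N'$ is an integer, taking $\eta$ small gives $N'\le\gamma T^*/2$. Given finitely many ends of $M$, each contributes its own crossing component when $r$ is large. Hence $N\le\gamma T^*/2$.

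**Step 3, Rigidity.** Suppose $\gamma<6/T^*$, so that $N'\le2$. A component that meets only one boundary sphere has its boundary in a ball of radius $\sqrt L$. By Lemma 4.2, it does not reach the middle of the shell. So a transversal sphere near the middle meets $M$ inside two balls of radius $CL$. By Lemma 4.2 again, $M\cap B(r)$ lies within distance $CL+1$ of a line.

Let $r\to\infty$ with $L$ fixed. Then $M$ lies in a solid cylinder. Apply (6) with cutoffs at scale $R_i$. By (10) the right side tends to zero, so $\delta=0$ almost everywhere. By Lemma 4.4 and analyticity, $M$ is rotational, hence an unduloid. Proposition 6.2 gives $\gamma=4/T(\mu)$ for unduloids, which also proves optimality. ∎

**Proof of Theorem 6.3.** Condition (iii) clearly implies (i) and (ii), and it implies the formula by Proposition 6.2. We prove (ii) ⇒ (i) and (i) ⇒ (iii).

Both proofs use the following observation. Suppose $M$ lies within bounded distance of finitely many rays. Then, outside a compact set, $M$ is covered by finitely many half-infinite sleeves $Z$, one for each direction. By (6) and (10), we may arrange that
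$$\int_{M\cap Z}\delta<\infty.\tag{12}$$

**(ii) ⇒ (i), Step 1, Approximate positivity of $\mathcal S$.** By (10), there are radii $r_i\to\infty$ with $K(r_i)$ bounded. Along a subsequence, the directions of the points of $\overline\Omega\cap\partial B(r_i)$ accumulate at only finitely many unit vectors. If $\pm e$ are not among them and $G$ is bounded, then (5) applies to $W=\Omega\cap(G+\mathbb Re)\cap B(r_i)$ for large $i$. By continuity in $e$,
$$\mathcal S(\phi\,e\otimes e)\ge-\int_\Omega|\nabla\phi|\quad\text{for all unit }e\text{ and all }0\le\phi\in C_c^\infty.\tag{13}$$

For a positive definite matrix field $\Theta$, write $\Theta=\int z\otimes z\;\mathcal G_\Theta(z)\,dz$, where $\mathcal G_\Theta$ is the centred Gaussian density with covariance $\Theta$. We have
$$|\nabla_x\mathcal G_\Theta|\le C(1+z\cdot\Theta^{-1}z)\,|\Theta^{-1}|\,|\nabla\Theta|\,\mathcal G_\Theta .$$
For $0\le\psi\in C_c^\infty$, apply (13) with $e=z/|z|$ and $\phi=|z|^2\psi\,\mathcal G_\Theta(z)$, and integrate in $z$. This gives
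$$\mathcal S(\psi\Theta)\ge-C\int_\Omega|\Theta|\big(|\nabla\psi|+\psi\,|\Theta^{-1}|\,|\nabla\Theta|\big).\tag{14}$$

By (7), $\int_\Omega\phi\le\int_M\sup_{B(x,1)}\phi$. More precisely, as in the proof of the Heintze–Karcher inequality in [MR], (7) gives
$$\mathcal S(\phi\,\mathrm{Id})\ge n\int_M\phi\,(1-1/k)^{n+1}-n\int_M\sup_{B(x,1)}|\nabla\phi|.$$
The integral of $(1-1/k)^{n+1}$ over intrinsic unit balls has a positive lower bound. Otherwise, by (ii), a pointed limit of $M$ would be umbilic on an open set, hence a sphere, and $M$ would be compact. These balls also have bounded area. Averaging over them gives
$$\mathcal S(\phi\,\mathrm{Id})\ge c\int_M\phi-C\int_M\sup_{B(x,1)}|\nabla\phi|.\tag{15}$$

**Step 2, A monotonicity argument.** Write $r=|x|$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_R=\chi(r/R)$ and $\psi=\chi_{R'}-\chi_R$, where $R'>R>2$. For a function $u$, put $F_u(R)=-\mathcal S(\nabla u\otimes\nabla\chi_R)$. The first variation formula gives
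$$F_u(R')-F_u(R)=\mathcal S(\psi\,D^2u).\tag{16}$$
If $cr^{-5/4}\le\Theta\le C/r$ and $|\nabla\Theta|\le C/r^2$, then (14) gives
$$\mathcal S(\psi\Theta)\ge-C\int_{M\cap\mathcal N_1(\operatorname{supp}\psi)}r^{-7/4}.\tag{17}$$

First take $u=r-r^{3/4}$. Then (17) applies to $D^2u-\frac18r^{-5/4}\mathrm{Id}$, and (15) applies to the remaining term. So
$$F_u(R')-F_u(R)\ge c\int_M\psi\,r^{-5/4}-C\int_{M\cap\mathcal N_1(\operatorname{supp}\psi)}r^{-7/4}.$$
Fix $R$ large and let $R'=R_i/4$. By (10), the left side stays bounded, and so does the part of the last integral where $\psi\ne1$. The rest of that integral is absorbed by the first term. Hence
$$\int_{M\setminus B(1)}r^{-5/4}<\infty.\tag{18}$$

Next let $u$ be smooth off the origin and homogeneous of degree one, with $D^2u\ge0$. Apply (17) to $D^2u+r^{-5/4}\mathrm{Id}$ and use (18). We get $F_u(R')\ge F_u(R)-o(1)$ as $R\to\infty$, uniformly in $R'>R$. Since $F_u(R_i/4)$ is bounded, $F_u(R)$ has a finite limit. Adding a multiple of $r$ to $u$ removes the assumption $D^2u\ge0$.

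Finally, $\mathcal S(\chi_R\mathrm{Id})=-\mathcal S(x\otimes\nabla\chi_R)$. This is a constant times $RF_r(R)$, where $F_r$ is formed with the cutoff whose derivative is proportional to $s\chi'(s)$. So it is $O(R)$. By (15) and (18), $|M\cap B(R)|\le CR$ for all $R\ge1$.

**Step 3, The cone at infinity.** Rescale space by $1/R$ and divide $\mathcal S$ and the area measure by $R$. Along a subsequence of any sequence $R\to\infty$, they converge to a symmetric matrix-valued measure $\mathcal S_\infty$ and a measure $\alpha$. The measure $\mathcal S_\infty$ is divergence free. It is positive semidefinite by (13), and $\operatorname{tr}\mathcal S_\infty\ge c\alpha$ by (15).

Since $F_r$ converges, (16) shows that the contraction of $\mathcal S_\infty$ with $D^2r$ vanishes off the origin. So there $\mathcal S_\infty=\nabla r\otimes\nabla r\,\operatorname{tr}\mathcal S_\infty$. Testing with radial vector fields gives $\operatorname{tr}\mathcal S_\infty=dr\otimes\beta$ for a finite measure $\beta$ on $S^n$. Moreover $\int u\,d\beta=\lim F_u$, so $\beta$ does not depend on the sequence.

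Suppose $x_i\in M$, $|x_i|\to\infty$ and $x_i/|x_i|\to d$. Take $R=|x_i|$. Connectedness and (2) give $\alpha(B(d,s))\ge cs$ for small $s$, and hence $\beta(\{d\})\ge c'>0$. So there are only finitely many such directions $d$.

Outside a large ball $B(R)$, the hypersurface therefore splits into finitely many parts, on each of which $x/|x|$ tends to one direction $d$. By Lemma 4.2, the portion of such a part in $B(R')$ lies within distance $1$ of the convex hull of $\overline{B(R)}\cup B(R'd,o(R'))$. Letting $R'\to\infty$, we find that the part lies within distance $R+1$ of a ray.

**Step 4.** Now (12) holds. Balls of a fixed radius are stable, so by (9) the portions of $M\cap Z$ of height $14$ have bounded area. Apply Lemma 5.2 with $\Lambda=10$ to any divergent sequence of such portions. No sphere of the limit meets the middle level, since it would produce a compact component of $M$. Hence the proper function $t$ has no critical points far out in $M\cap Z$. So $M$ is the interior of a compact manifold with boundary, and (i) holds.

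**(i) ⇒ (iii), Step 1, The ends are cylindrically bounded.** By Theorem 6.4, $N<\infty$. Choose a compact connected domain $M_0$ that carries $H_1(M;\mathbb R)$, and such that each component $E$ of its complement is unbounded and contains just one end.

A closed connected two-sided hypersurface of $E$ has intersection number zero with every loop, so it separates $M$. Call it *essential* if it separates $M_0$ from the end of $E$. Every distant regular level set of a proper function on $\overline E$ has an essential component.

By (10), there are divergent essential components of spherical sections with bounded diameter. By Lemma 4.2, the compact parts of $\overline E$ that they cut off lie within a fixed distance of segments starting at the origin. So $E$ lies within bounded distance of a ray. Also $N\ge2$, since otherwise such a component alone would bound a compact domain containing $M_0$, contrary to Lemma 4.2.

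**Step 2, Round sections.** Fix $E$ and its sleeve $Z$. Between heights $R_i/4$ and $R_i/2$ there is a portion of $Z$ of height $14$ with bounded area and index. By (12), Lemma 5.2 applies. Choose a level that is transversal to the limit and avoids $Y$.

We obtain divergent horizontal sections of $M\cap Z$ whose components converge smoothly, after vertical translation, to round spheres. Each component has $\Omega$ on its inner side. So none is nested in another, and they bound flat open discs in $\Omega$.

Choose an essential component $\Sigma_i=\partial D_i$ in $E$. Passing to a subsequence, we may assume that $\Sigma_{i+1}$ lies beyond $\Sigma_i$, and that the translates of $\Sigma_i$ converge to a parallel of a rotation hypersurface of weight $\mu\ge0$. Take its axis as the $t$-axis. By homology invariance, for large $i$ the flux of a translation $e$ through $\Sigma_i$ is exactly $|S^{n-1}|\,\mu\,e\cdot d$.

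Let $E_i$ be the part of $E$ between $\Sigma_i$ and $\Sigma_{i+1}$, and let $W_i$ be the bounded region enclosed by $E_i\cup D_i\cup D_{i+1}$. Both components of $M\setminus E_i$ are unbounded, so they miss $W_i$. Hence $W_i\subset\Omega$.

**Step 3, The weight is positive.** Suppose $\mu=0$. The $W_i$ and the discs between them form a component $W$ of $\Omega\setminus D_1$, contained in a solid half-cylinder. Choose $e$ with $e\cdot d>0$, parallel to none of the rays of Step 1. Let $s(x)$ be the scalar product of $x$ with the projection of $d$ on $e^\perp$. Both $s$ and $x_e$ tend to $+\infty$ at infinity in $W$.

Fix $s_0>\sup_{D_1}s$. Apply (4) to the part of $W$ where $s_0<s<s_1$, with a cutoff $\chi(s)$ equal to $1$ on $[s_0+1,s_1-1]$. Let $g$ equal $0$ below $\lambda$ and $1$ above $\lambda+1$, with $g'>0$ in between. Take $\lambda$ large, and then $s_1$ large.

The right side of (4) reduces to the integral of $\nu_e\,\nu\cdot\nabla\chi=-\operatorname{div}_M(\chi e)$ over $\partial W\cap\{s_1-1<s<s_1\}$. The field $\chi e$ is divergence free. By the first variation formula on $W$, this integral is, up to sign, the flux of $e$ through $\Sigma_1$, which is zero.

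So $\delta_e=0$ on all regular chords of $W$ with $\lambda<m<\lambda+1$, for every large $\lambda$. Then $M$ has two distinct hyperplanes of symmetry orthogonal to $e$, and is invariant under a translation along $e$. This contradicts the choice of $e$. Hence $\mu>0$.

**Step 4, Curvature bounds.** The discs $D_i$ converge smoothly, after vertical translation, to a round disc centred on the axis. So there are $\varepsilon_i\to0$ such that Lemma 4.1 applies to $W_i$, with $\lambda=\varepsilon_i$, for every horizontal $e$. Thus $\nu_e>0$ on $E_i\cap\{x_e>\varepsilon_i\}$. Varying $e$, we deduce that
$$\operatorname{dist}\big(\nu,\operatorname{span}(d,\omega)\big)\le\varepsilon_i/|x'|\quad\text{on }E_i.\tag{19}$$

It follows that $|A|$ is bounded on $E\cap\{|x'|\ge c\}$ for each $c>0$. Indeed, otherwise the usual point selection in $\{|x'|\ge c/2\}$ and rescaling would give a nonflat minimal hypersurface whose normal lies in a fixed $2$-plane. But its second fundamental form would have trace zero and rank at most one, so it would vanish.

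**Step 5, Convergence.** Let $f$ be the profile of $\mathcal D(\mu)$, and fix a small $\varepsilon>0$. Call a component of a horizontal section of $E$ *nearly round* if:

- $E$ is a graph $\rho(t,\omega)$ near it;
- along it, $(\rho,\rho_t)$ is $\varepsilon$-close in $C^1(S^{n-1})$ to a value of $(f,f')$;
- its flux $\mathcal F(d)$ equals $|S^{n-1}|\mu$.

Take a divergent sequence of nearly round sections. By Step 4, a subsequence of the vertical translates of $E$ converges smoothly near them. By (19), the limit is rotational about the $t$-axis. Its flux shows that it is part of a translate of $\mathcal D(\mu)$. This unduloid stays at a positive distance from the axis, so by Step 4 the convergence extends along all of it.

Consequently, every sufficiently high nearly round section continues upwards as a graph over a unit interval, all of whose sections are nearly round. Starting from $\Sigma_i$ with $i$ large, we see that the whole end is a graph satisfying the hypothesis of Lemma 6.1. This proves (iii). ∎

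**6.3 Other growth results.** Proposition 5.1 also covers superlinear growth. If $M$ has bounded curvature, then
$$c\,|M\cap B(R-2R_0)|\le\operatorname{Ind}(M\cap B(R))\le C\,|M\cap B(R+1)|.$$
For the upper bound, localize $Q$ as in Proposition 6.2, using graphical patches of uniform size and bounded overlap. For embedded examples, this contains the quadratic and cubic growth of periodic surfaces noted in [BLR].

It remains open whether $\gamma<\infty$ alone implies that $M$ is asymptotically Delaunay. By Theorems 6.3 and 6.4, a counterexample would have finitely many ends, unbounded curvature and infinite first Betti number. We expect that one exists. A candidate is obtained by joining two Delaunay ends with a very sparse sequence of strings of spheres whose necks shrink rapidly. We have not carried out this construction.

## References

[A] B. Andrews, Noncollapsing in mean-convex mean curvature flow, *Geom. Topol.* 16 (2012).

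[BCW] C. Bellettini, O. Chodosh, N. Wickramasekera, Curvature estimates and sheeting theorems for weakly stable CMC hypersurfaces, *Adv. Math.* 352 (2019); arXiv:1802.08928.

[BW] C. Bellettini, N. Wickramasekera, Stable CMC integral varifolds of codimension 1: regularity and compactness, arXiv:1802.00377.

[BLR] P. Bérard, L. L. de Lima, W. Rossman, Index growth of hypersurfaces with constant mean curvature, *Math. Z.* 239 (2002); arXiv:math/0011039.

[BK] C. Breiner, N. Kapouleas, Complete constant mean curvature hypersurfaces in Euclidean space of dimension four or higher, arXiv:1707.04008.

[Bre] S. Brendle, A sharp bound for the inscribed radius under mean curvature flow, *Invent. Math.* 202 (2015).

[Bro] F. Brock, Continuous Steiner-symmetrization, *Math. Nachr.* 172 (1995).

[C] R. Caniato, Topology, Morse index, and area of minimal surfaces in three-manifolds, arXiv:2609.32001.

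[K] N. Kapouleas, Complete constant mean curvature surfaces in Euclidean three-space, *Ann. of Math.* 131 (1990).

[KK] N. Korevaar, R. Kusner, The global structure of constant mean curvature surfaces, *Invent. Math.* 114 (1993).

[KKMS] N. Korevaar, R. Kusner, W. Meeks, B. Solomon, Constant mean curvature surfaces in hyperbolic space, *Amer. J. Math.* 114 (1992).

[KKS] N. Korevaar, R. Kusner, B. Solomon, The structure of complete embedded surfaces with constant mean curvature, *J. Differential Geom.* 30 (1989).

[LR] F. López, A. Ros, Complete minimal surfaces with index one and stable constant mean curvature surfaces, *Comment. Math. Helv.* 64 (1989).

[MP] R. Mazzeo, F. Pacard, Constant mean curvature surfaces with Delaunay ends, *Comm. Anal. Geom.* 9 (2001).

[Me] W. Meeks, The topology and geometry of embedded surfaces of constant mean curvature, *J. Differential Geom.* 27 (1988).

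[MR] S. Montiel, A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in *Differential Geometry*, Longman, 1991.

[N] G. Niu, On do Carmo's question: the properly embedded case, arXiv:2611.08454.

[S] A. da Silveira, Stability of complete noncompact surfaces with constant mean curvature, *Math. Ann.* 277 (1987).

[So] A. Song, Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces, *Duke Math. J.* 172 (2023).

[W] Z. Wang, Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven, arXiv:2609.19120.
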